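\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\fac}{\mathrm{fac}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A local spectral condition for spanning subgraphs of $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$ and $0<\beta\le 1$, and let $H$ be a $k$-uniform hypergraph on $n$ vertices. In 2018, Lo and Zhao showed that the minimum codegree threshold for a single clique on $q$ vertices is $1-\Theta_k(\log q/q^{k-1})$. For clique factors and for powers of tight Hamilton cycles, the corresponding order of magnitude has remained open. Given a $(k-2)$-set $S$, let $N_{\overline H}(S)$ be the graph of pairs that do not form an edge of $H$ with $S$. We prove that if every such graph has spectral radius at most $cn\log\Delta/\Delta$, where $c=c(k,\beta)>0$, then $H$ contains every $n$-vertex $k$-graph with vertex degrees at most $\Delta$ and pair degrees at most $\Delta^{1-\beta}$. This is best possible up to the value of $c$. It follows that the codegree thresholds in the hypergraph versions of the Hajnal--Szemer\'edi theorem and of the P\'osa--Seymour conjecture are both $1-\Theta_k(\log q/q^{k-1})$. So is the threshold for containing all spanning $k$-graphs in which each vertex has at most $q$ neighbours.
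\end{abstract}

\section{Introduction}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$, $\binom{V}{k}$ is the family of $k$-subsets of $V$, and logarithms are natural. A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and an edge set $E(H)\subseteq\binom{V(H)}{k}$. Its \emph{complement} $\overline H$ has the remaining $k$-sets as edges, and $H[W]$ is the subgraph induced by $W$. Two vertices are \emph{neighbours} if some edge contains both. We write $K_q^k$ for the complete $k$-graph on $q$ vertices. The number of edges containing a set $T$ is $d_H(T)$, and $\delta_l(H)$ and $\Delta_l(H)$ are the smallest and largest values of $d_H(T)$ over all $l$-sets $T$. The quantity $\delta_{k-1}(H)$ is the \emph{minimum codegree}.

For graphs, the minimum degree that forces a spanning subgraph of bounded degree is well understood. Hajnal and Szemer\'edi \cite{HS} proved that if $q\mid n$, then minimum degree $(1-1/q)n$ forces a partition of the vertices into $q$-cliques. P\'osa and Seymour conjectured that the same degree forces the $(q-1)$th power of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved this for large $n$. By a theorem of Sauer and Spencer \cite{SS}, minimum degree $(1-1/(2q))n$ forces every $n$-vertex graph of maximum degree at most $q$. The Bollob\'as--Eldridge--Catlin conjecture \cite{BE,Cat} predicts the best constant here. In all three problems the threshold is $1-\Theta(1/q)$.

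Each of these problems has a version for $k$-graphs. For $q\ge k\ge 3$, consider the infimum of all $\delta$ such that, for large $n$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta n$ contains the structure in question. We denote this infimum by
\begin{itemize}
\item $\fac_k(q)$ for a \emph{$K_q^k$-factor}, that is, $n/q$ disjoint copies of $K_q^k$ (here $q\mid n$);
\item $\pow_k(q)$ for the \emph{$(q-k+1)$th power of a tight Hamilton cycle}, that is, a cyclic ordering of $V(H)$ in which any $q$ consecutive vertices span a $K_q^k$;
\item $\bd_k(q)$ for a copy of every $n$-vertex $k$-graph in which each vertex has at most $q$ neighbours.
\end{itemize}
Few values are known. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} showed that $\pow_k(k)=1/2$, and $\fac_3(4)=3/4$ by work of Keevash and Mycroft \cite{KM} and of Lo and Markstr\"om \cite{LM}. See \cite{BLM} for recent work on $\pow_3(4)$.

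For general $q$, the packing theorem of Lu and Sz\'ekely \cite{LS} bounds all three thresholds by $1-\Omega_k(1/q^{k-1})$. Better constants were found for factors in \cite{LM}, and Pavez-Sign\'e, Sanhueza-Matamala and Stein \cite{PSS} proved that
\[
\pow_k(q)\le 1-\left(\binom{q-1}{k-1}+\binom{q-2}{k-2}\right)^{-1}.
\]
In the other direction, Lo and Zhao \cite{LZ}, building on Kostochka, Mubayi and Verstra\"ete \cite{KMV}, showed that the threshold for one copy of $K_q^k$ is $1-\Theta_k(\log q/q^{k-1})$. These bounds differ by a factor of $\log q$. Very recently, Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} substantially improved the upper bound on $\fac_k(q)$, as a step towards finding the correct order of this threshold. We determine the correct order for all three problems.

The \emph{spectral radius} $\rho(\Gamma)$ of a graph $\Gamma$ is the largest eigenvalue of its adjacency matrix. For a $k$-graph $F$ and a $(k-2)$-set $S$, the \emph{link graph} $N_F(S)$ has vertex set $V(F)\setminus S$, and $uv$ is an edge of it when $S\cup\{u,v\}\in E(F)$. Lin, Lu, Yuan and Zhao \cite{LLYZ} had the idea of constraining the spectral radius of each link instead of its degrees. They showed that $\rho(N_H(v))>(2/3+o(1))n$ for all $v$ forces a perfect matching in a $3$-graph $H$ whose order $n$ is divisible by $3$. Exact results for matchings and Hamilton cycles in $3$-graphs followed \cite{LO,Liu}. We apply this idea to the links of the complement, and obtain the following embedding theorem.

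\begin{thm}\label{main}
For every $k\ge3$ and $0<\beta\le1$ there is $c>0$ such that the following holds for all integers $\Delta\ge2$ and $n\ge k$. Let $G$ and $H$ be $k$-graphs on $n$ vertices with $\Delta_1(G)\le\Delta$ and $\Delta_2(G)\le\Delta^{1-\beta}$. If
\[
\rho\big(N_{\overline H}(S)\big)\le c\,\frac{\log\Delta}{\Delta}\,n
\]
for every $S\in\binom{V(H)}{k-2}$, then $H$ contains a copy of $G$.
\end{thm}

Since $\rho(N_{\overline H}(S))\le\Delta_{k-1}(\overline H)$, the hypothesis on $H$ holds whenever $\delta_{k-1}(H)\ge(1-c\log\Delta/\Delta)n$. Even under this stronger hypothesis, the bound is tight up to the constant for every $\beta$.

\begin{thm}\label{lower}
Let $k\ge3$ and let $\Delta$ be sufficiently large. For infinitely many $n$ there are $n$-vertex $k$-graphs $G$ and $H$ with $\Delta_1(G)\le\Delta$, $\Delta_2(G)\le 1$ and $\Delta_{k-1}(\overline H)\le 100kn\log\Delta/\Delta$ such that $H$ contains no copy of $G$.
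\end{thm}

The passage to the complement is necessary. Let $k=3$, let $n$ be large, and let $\overline H$ be a disjoint union of $\lfloor(q-1)/2\rfloor$ complete $3$-graphs of nearly equal orders. Then $H$ contains no $K_q^3$, although every link of $H$ has average degree, and hence spectral radius, at least $(1-O(1/q^2))n$. So neither $\delta_1(H)$ nor $\min_v\rho(N_H(v))$ can yield the logarithmic gain.

We do not know whether the assumption on $\Delta_2(G)$ is needed.

\begin{conj}
For every $k\ge3$ there is $c>0$ such that, for all $\Delta\ge 2$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(1-c\log\Delta/\Delta)n$ contains every $n$-vertex $k$-graph $G$ with $\Delta_1(G)\le\Delta$.
\end{conj}

When degrees in $G$ are measured by the number of neighbours, no extra assumption is required.

\begin{thm}\label{neigh}
For every $k\ge3$ there is $c>0$ such that the following holds for all $q\ge2$ and $n\ge k$. If $H$ is an $n$-vertex $k$-graph with
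\[
\Delta_{k-1}(\overline H)\le c\,\frac{\log q}{q^{k-1}}\,n,
\]
then $H$ contains every $n$-vertex $k$-graph in which each vertex has at most $q$ neighbours.
\end{thm}

Here $q$ may grow with $n$. This gives the order of the three thresholds; we do not determine the leading constants.

\begin{thm}\label{thresholds}
For every $k\ge3$ there are $c,C>0$ such that, for all $q\ge k$, each of $\fac_k(q)$, $\pow_k(q)$ and $\bd_k(q)$ lies between
\[
1-C\,\frac{\log q}{q^{k-1}}\qquad\text{and}\qquad 1-c\,\frac{\log q}{q^{k-1}}.
\]
\end{thm}

As in \cite{LLYZ}, we turn the spectral condition into counting estimates in the links, and then combine absorption with a nibble. Our nibble is the theorem of Delcourt and Postle \cite{DP} on matchings that avoid forbidden submatchings, which extends the colouring theorem of Cooper and Mubayi \cite{CM} and supplies the logarithm. Our absorber is built from Montgomery's template \cite{Mon}, and the passage to small random subsets is in the spirit of \cite{LZ}. The main difficulty is that the nibble needs spare room, while a spanning embedding has none. We therefore find two compatible partial embeddings at once, each with room to spare. One places all the compulsory vertices, and the other uses all the vertices of $H$. A theorem of Mendelsohn and Dulmage \cite{MD} then merges them.

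\section{Preliminaries}

This section contains the quoted results and three lemmas needed in Section~3.

The spectral radius of a graph lies between its average degree and its maximum degree, and it is at least $1$ if the graph has an edge. We also use Hofmeister's inequality, which is the bound $\|A\mathbf 1\|\le\rho(\Gamma)\|\mathbf 1\|$ for the adjacency matrix $A$ of $\Gamma$.

\begin{thm}[\cite{Hof}]\label{hof}
Every graph $\Gamma$ with at most $n$ vertices satisfies
\[
\sum_{u\in V(\Gamma)}d_\Gamma(u)^2\le\rho(\Gamma)^2n.
\]
\end{thm}

Let $F$ be a $k$-graph. Call a set $W\subseteq V(F)$ \emph{$\theta$-sparse} if
\[
\sum_{u\in W\setminus S}d_{F[W]}(S\cup\{u\})^2\le\theta^2|W|^3\qquad\text{for every }S\in\binom{W}{k-2}.
\]
By Theorem~\ref{hof}, if $F$ has $n$ vertices and all its link graphs have spectral radius at most $\eps n$, then $V(F)$ is $\eps$-sparse.

Two standard concentration bounds will be used.

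\begin{lemma}[Chernoff; McDiarmid \cite{McD}]\label{conc}
If $X$ is binomial with mean $\mu$, then $\mathbb P[X\le\mu/2]\le\exp(-\mu/8)$, and $\mathbb P[X\ge x]\le(\mathrm e\mu/x)^x$ for $x>0$. If $Q$ is a function of at most $r$ independent variables, and altering any one of them changes $Q$ by at most $a$, then
\[
\mathbb P[Q>\mathbb EQ+x]\le\exp\big(-2x^2/(ra^2)\big)\qquad\text{for }x>0.
\]
\end{lemma}

Sparseness passes to almost all small subsets through any given vertex.

\begin{lemma}\label{sample}
Let $F$ be a $k$-graph on $n$ vertices such that $V(F)$ is $\eps$-sparse. Let $r\ge k$ satisfy $\eps^2r\ge6$ and $r^2\le n$. Then every vertex lies in at most
\[
2r^{k-2}\exp(-\eps^4r/2)\binom{n-1}{r-1}
\]
sets of size $r$ that are not $2\eps$-sparse.
\end{lemma}

\begin{proof}
Fix a vertex $w_1$, and choose $w_2,\ldots,w_r\in V(F)$ uniformly and independently. With probability at least $1/2$ these $r$ vertices are distinct. Conditioned on this event, $W=\{w_1,\ldots,w_r\}$ is a uniformly random $r$-set containing $w_1$.

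Fix $J\in\binom{[r]}{k-2}$, and condition on the vertices $w_j$ with $j\in J$. Suppose that they are distinct and form the set $S$. Let $Q$ count the triples $(a,b,b')\in([r]\setminus J)^3$ for which $w_aw_b$ and $w_aw_{b'}$ are edges of $N_F(S)$. When all the $w_i$ are distinct, $Q$ equals $\sum_{u\in W\setminus S}d_{F[W]}(S\cup\{u\})^2$.

At most $6r^2$ triples have a repeated entry or an entry equal to $1$. Any other triple is counted with probability $n^{-3}\sum_{u\notin S}d_F(S\cup\{u\})^2\le\eps^2$. Thus $\mathbb EQ\le\eps^2r^3+6r^2\le2\eps^2r^3$. Altering one $w_i$ changes $Q$ by at most $3r^2$, so Lemma~\ref{conc} gives
\[
\mathbb P[Q>4\eps^2r^3]\le\exp(-8\eps^4r/9)\le\exp(-\eps^4r/2).
\]
The lemma follows by summing over $J$ and dividing by the probability that the $w_i$ are distinct.
\end{proof}

Lu and Sz\'ekely proved the following packing theorem.

\begin{thm}[\cite{LS}]\label{pack}
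For $i=1,2$, let $J_i$ be an $r$-graph with $n$ vertices and $m_i$ edges, in which each edge meets at most $d_i$ other edges. If $(d_1+1)m_2+(d_2+1)m_1<\binom nr/\mathrm e$, then some bijection $V(J_1)\to V(J_2)$ maps no edge of $J_1$ to an edge of $J_2$.
\end{thm}

For nonempty $J_i$ we may take $d_i+1=r\Delta_1(J_i)$, and we have $m_i\le n\Delta_1(J_i)/r$. So the conclusion holds whenever
\begin{equation}\label{packdeg}
2\mathrm e\,r\,\Delta_1(J_1)\Delta_1(J_2)<\binom{n-1}{r-1}.
\end{equation}
We use this to cut a large vertex set into classes whose size does not depend on $n$.

\begin{lemma}\label{partition}
Let $\Delta$ be sufficiently large in terms of $k$. Let $N=\Delta^5$, $n>\Delta^{11}$, $t=\lfloor n/N\rfloor$ and $\eps\ge1/\Delta$. Let $F$ be a $k$-graph on $n$ vertices such that $V(F)$ is $\eps$-sparse. Let $\mathcal I$ be a family of nonempty subsets of $[t]$, each of size at most $k$, such that every $i\in[t]$ lies in at most $\Delta^7$ members. Then $V(F)$ has a partition into sets $V_1,\ldots,V_t$ of size $N$ or $N+1$ such that, for every $I\in\mathcal I$, the union $\bigcup_{i\in I}V_i$ is contained in a $2\eps$-sparse set of size $2kN$.
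\end{lemma}

\begin{proof}
Put $r=2kN$. Since $t\ge N$, we can partition $[n]$ into sets $P_1,\ldots,P_t$ of size $N$ or $N+1$. For $I\in\mathcal I$ and $j=\min I$, choose an $r$-set $R_I$ with
\[
\bigcup_{i\in I}P_i\subseteq R_I\subseteq\bigcup_{i\in I}P_i\cup P_{j+1}\cup\cdots\cup P_{j+2k},
\]
where indices are taken modulo $t$. Let $J_1$ be the $r$-graph on $[n]$ whose edges are the sets $R_I$. A point of $P_i$ can lie in $R_I$ only if $I$ meets $\{i-2k,\ldots,i\}$. Hence $\Delta_1(J_1)\le(2k+1)\Delta^7$.

Let $J_2$ be the $r$-graph on $V(F)$ whose edges are the $r$-sets that are not $2\eps$-sparse. We have $\eps^2r\ge6$, $r^2\le n$ and $\eps^4r/2\ge k\Delta$. By Lemma~\ref{sample},
\[
\Delta_1(J_2)\le2r^{k-2}\exp(-k\Delta)\binom{n-1}{r-1}.
\]
As $r$ is a polynomial in $\Delta$, inequality \eqref{packdeg} holds. So there is a bijection $[n]\to V(F)$ that maps every $R_I$ to a $2\eps$-sparse set. Let $V_i$ be the image of $P_i$.
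\end{proof}

Next we state the theorem of Delcourt and Postle. For a family $\mathcal C$ of sets of edges of a multigraph, let $\Delta_{j,l}(\mathcal C)$ be the largest number of $j$-element members of $\mathcal C$ that contain $l$ given edges.

\begin{thm}[\cite{DP}]\label{nibble}
For every integer $g\ge2$ and every $0<\gamma<1$ there are $\alpha>0$ and $D_0$ such that the following holds for $D\ge D_0$. Let $\Lambda$ be a bipartite multigraph with parts $A$ and $B$ and with edge multiplicities at most $D^{1-\gamma}$. Suppose that each vertex of $A$ has degree at least $(1+D^{-\alpha})D$ and each vertex of $B$ has degree at most $D$. Let $\mathcal C$ be a family of matchings of $\Lambda$, each of size between $2$ and $g$, such that
\begin{itemize}
\item[(i)] $\Delta_{j,1}(\mathcal C)\le\alpha D^{j-1}\log D$ for $2\le j\le g$;
\item[(ii)] $\Delta_{j,l}(\mathcal C)\le D^{j-l-\gamma}$ for $2\le l<j\le g$;
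\item[(iii)] $\Delta_{2,1}(\mathcal C)\le D^{1-\gamma}$.
\end{itemize}
Then $\Lambda$ has a matching that covers $A$ and contains no member of $\mathcal C$.
\end{thm}

This is a special case of the bipartite small codegree theorem of \cite{DP}. That theorem allows $\Lambda$ to be a hypergraph. In place of (iii), it only asks that the maximum common $2$-degree of $\mathcal C$ and the maximum $2$-codegree of $\Lambda$ with $\mathcal C$ be at most $D^{1-\gamma}$. Both parameters are at most $\Delta_{2,1}(\mathcal C)$.

Two matchings can be merged by the following classical result.

\begin{thm}[\cite{MD}]\label{merge}
Let $M_1$ and $M_2$ be matchings in a bipartite graph with parts $U_1$ and $U_2$. If $M_i$ covers $W_i\subseteq U_i$ for $i=1,2$, then $M_1\cup M_2$ contains a matching that covers $W_1\cup W_2$.
\end{thm}

The lower bound in Theorem~\ref{thresholds} comes from Lo and Zhao.

\begin{thm}[\cite{LZ}]\label{lz}
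For every $k\ge3$ there is $C>0$ such that, for every $q\ge k$, there are arbitrarily large $K_q^k$-free $k$-graphs $H$ with $\delta_{k-1}(H)\ge(1-C\log q/q^{k-1})|V(H)|$.
\end{thm}

Our last quoted result is Montgomery's template.

\begin{thm}[\cite{Mon}]\label{template}
For every sufficiently large $m$ there is a bipartite graph $T$ of maximum degree at most $100$, with parts $X$ and $Y\cup Z$, where $|X|=3m$ and $|Y|=|Z|=2m$, such that for every $Z'\in\binom Zm$ there is a perfect matching of $T$ between $X$ and $Y\cup Z'$.
\end{thm}

It yields an absorbing lemma that replaces $G$ by a $k$-graph with many optional vertices, at the cost of a constant factor in the degrees.

\begin{lemma}\label{absorb}
Let $n$ be sufficiently large, let $m=\lfloor n/3\rfloor$, and let $G$ be a $k$-graph on $n$ vertices. Then there is a $k$-graph $G^*$ whose vertex set is a disjoint union $Y\cup Z$, with $|Y|=n-m$ and $|Z|=2m$, such that
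\begin{itemize}
\item[(a)] $\Delta_l(G^*)\le100^k\Delta_l(G)$ for $l=1,2$;
\item[(b)] $G^*[Y\cup Z']$ contains a copy of $G$ for every $Z'\in\binom Zm$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $T$ from Theorem~\ref{template}, with $X\subseteq V(G)$. For each of the at most two vertices $x\in V(G)\setminus X$, add $x$ to $T$ and add to $Y$ a new vertex adjacent only to $x$. Now $|Y|=n-m$, and $T$ has a perfect matching between $V(G)$ and $Y\cup Z'$ for every $Z'\in\binom Zm$.

Let a $k$-subset of $Y\cup Z$ be an edge of $G^*$ if $T$ matches it perfectly to some edge of $G$. Each of the perfect matchings above embeds $G$ into $G^*[Y\cup Z']$, which gives (b). To specify an edge of $G^*$ through $l$ given vertices, we choose distinct $T$-neighbours of these vertices, then an edge of $G$ through the chosen neighbours, and then a $T$-neighbour of each of its other $k-l$ vertices. There are at most $100^l\Delta_l(G)100^{k-l}$ choices, which gives (a).
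\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{lower}, \ref{neigh} and \ref{thresholds}}

We first deduce Theorems~\ref{neigh} and~\ref{thresholds} from Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{neigh}]
Put $\Delta=q^{k-1}$ and $\beta=1/(k-1)$, and let $c$ be given by Theorem~\ref{main}. If each vertex of $G$ has at most $q$ neighbours, then $\Delta_1(G)\le\Delta$ and $\Delta_2(G)\le q^{k-2}=\Delta^{1-\beta}$. Every link graph of $\overline H$ has spectral radius at most $\Delta_{k-1}(\overline H)\le cn\log\Delta/\Delta$. So Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thresholds}]
If $\delta_{k-1}(H)\ge(1-\eps)n$, then $\Delta_{k-1}(\overline H)\le\eps n$. Thus Theorem~\ref{neigh} gives the upper bound on $\bd_k(q)$. In the $(q-k+1)$th power of a tight cycle, each vertex has fewer than $2q$ neighbours. Hence
\[
\fac_k(q)\le\pow_k(q)\le\bd_k(2q),
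\]
and the other two upper bounds follow after dividing $c$ by $2^{k-1}$.

For the lower bounds, take the $k$-graphs of Theorem~\ref{lz} and delete fewer than $q$ vertices to make their orders divisible by $q$. The minimum codegree drops by less than $q$, and there is no $K_q^k$-factor. So $\fac_k(q)\ge1-C\log q/q^{k-1}$. Both $\pow_k(q)$ and $\bd_k(q)$ are at least $\fac_k(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $m=\lfloor\Delta/(80k\log\Delta)\rfloor$, and let $n$ be a large multiple of $m$. Call a labelling of an $n$-set by elements of $\mathbb Z_m$ \emph{balanced} if each label is used $n/m$ times. Fix a balanced labelling of $V(H)$, and let the edges of $H$ be the $k$-sets whose labels have nonzero sum. Then $\Delta_{k-1}(\overline H)\le n/m\le100kn\log\Delta/\Delta$. It suffices to find $G$ with the required degrees that has a zero-sum edge under every balanced labelling.

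Let $G_0$ be the random $k$-graph on $[n]$ with edge probability $p=\Delta/\big(4\binom{n-1}{k-1}\big)$. Under a balanced labelling, each $(k-1)$-set lies in at least $n/m-k$ zero-sum $k$-sets. So the number of zero-sum edges of $G_0$ is binomial with mean at least
\[
\frac{p}{2m}\binom nk=\frac{\Delta n}{8km}\ge10n\log\Delta.
\]
By Lemma~\ref{conc}, with probability at least $1-m^n\Delta^{-5n/4}=1-o(1)$, every balanced labelling has at least $5n\log\Delta$ zero-sum edges.

Obtain $G$ from $G_0$ by deleting each edge that contains a vertex of degree above $\Delta$ or shares at least two vertices with another edge. By Lemma~\ref{conc}, the expected number of deleted edges is at most
\[
\frac{\Delta n}{4k}\Big(k(\mathrm e/4)^{\Delta}+o(1)\Big)\le n.
\]
So with probability at least $1/2$ we delete at most $2n$ edges. When both events occur, $G$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
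Let $\gamma=\beta/50$, and let $\alpha$ be given by Theorem~\ref{nibble} with $g=k$. Choose $0<c<1$ small in terms of $k$ and $\alpha$, and then choose $\Delta_0$ large in terms of $k$, $\beta$ and $c$. We prove the theorem for $\Delta\ge\Delta_0$. The remaining values of $\Delta$ follow from the case $\Delta=\Delta_0$ on replacing $c$ by $c\log\Delta_0/\Delta_0$. The constants in $O(\cdot)$ below depend only on $k$.

Write $V=V(H)$, $F=\overline H$ and $\eps=c\log\Delta/\Delta$. Then $\eps\ge1/\Delta$, and $V$ is $\eps$-sparse in $F$ by Theorem~\ref{hof}. We may assume that $F$ has an edge. Some link graph of $F$ then has spectral radius at least $1$, so $n\ge1/\eps\ge\sqrt\Delta$. Let $m$, $G^*$, $Y$ and $Z$ be as in Lemma~\ref{absorb}. We call the vertices of $G^*$ \emph{slots}, and we write $d(f)=d_{G^*}(f)$.

If $n\le\Delta^{11}$, put $N=n$. Otherwise put $N=\Delta^5$. Let $t=\lfloor n/N\rfloor$. In both cases $\sqrt\Delta\le N\le\Delta^{11}$ and $N\le n/t<N+1$. Split $Y$ into $Y_1,\ldots,Y_t$ and $Z$ into $Z_1,\ldots,Z_t$ as evenly as possible. Each of these sets has size between $2N/3-3$ and $2N/3+3$. For $e\in E(G^*)$, let $I(e)$ be the set of indices $i$ such that $e$ meets $Y_i\cup Z_i$.

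If $n\le\Delta^{11}$, then $t=1$ and we put $V_1=V$. Otherwise, each index lies in at most $2N\cdot100^k\Delta\le\Delta^7$ of the sets $I(e)$, and we take $V_1,\ldots,V_t$ from Lemma~\ref{partition} applied to these sets. For a slot $s\in Y_i\cup Z_i$, write $V(s)=V_i$. In both cases $|V_i|\in\{N,N+1\}$, and the following holds.
\begin{itemize}
\item[($*$)] For every $e\in E(G^*)$ there is a $2\eps$-sparse set $W_e$ with $|W_e|\le2kN$ that contains $V(s)$ for all $s\in e$.
\end{itemize}

A \emph{placement} is a set $P$ of pairs $(s,v)$, with $s$ a slot and $v\in V(s)$, in which no slot and no vertex is repeated. Let $\sigma(P)$ be its set of slots and $\nu(P)$ its set of vertices. We call $P$ \emph{bad} if $\sigma(P)\in E(G^*)$ and $\nu(P)\in E(F)$. For a placement $P$ of size $k-1$, let $b(P)$ be the number of bad placements that contain it. The spectral condition enters through the next claim.

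\medskip
\textbf{Claim 1.} Let $P_0$ be a placement of size $l$, where $1\le l\le k-2$, and let $f\supseteq\sigma(P_0)$ be a set of $k-1$ slots. Then
\[
\sum_Pb(P)^2=O\big(\eps^2d(f)^2N^{k+1-l}\big)\quad\text{and}\quad\sum_Pb(P)=O\big(\eps\,d(f)N^{k-l}\big),
\]
where the sums run over the placements $P\supseteq P_0$ with $\sigma(P)=f$.
\medskip

Suppose first that $l=k-2$. Write $f=\sigma(P_0)\cup\{s\}$ and $S=\nu(P_0)$. For each of the $d(f)$ edges $e=f\cup\{s'\}$ of $G^*$, the set $W_e$ contains $S$, $V(s)$ and $V(s')$. So for $P=P_0\cup\{(s,u)\}$ we have
\[
b(P)\le\sum_{e\supseteq f}d_{F[W_e]}(S\cup\{u\}).
\]
By the Cauchy--Schwarz inequality and ($*$),
\[
\sum_Pb(P)^2\le d(f)\sum_{e\supseteq f}\ \sum_{u\in W_e\setminus S}d_{F[W_e]}(S\cup\{u\})^2\le d(f)^2\cdot4\eps^2(2kN)^3.
\]
For smaller $l$, fix $s\in f\setminus\sigma(P_0)$. There are at most $(N+1)^{k-2-l}$ extensions of $P_0$ to a placement with slot set $f\setminus\{s\}$. Applying the last bound to each of them gives the first estimate. The sums have at most $(N+1)^{k-1-l}$ terms, so the second estimate follows from the first by the Cauchy--Schwarz inequality. This proves Claim~1.

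\medskip
Put $\lambda=\Delta^{-\beta/4}$. Call a placement $P$ of size $k-1$ \emph{heavy} if $b(P)>\lambda N$. Let $\mathcal P$ consist of all heavy placements, together with all bad placements that contain no heavy one. Every bad placement contains a member of $\mathcal P$.

\medskip
\textbf{Claim 2.} A placement $P_0$ of size $l$ is contained in
\begin{itemize}
\item[(A1)] $O(cN^{k-1}\log\Delta)$ members of $\mathcal P$ of size $k$, if $l=1$;
\item[(A2)] at most $\lambda N^{k-l}$ members of $\mathcal P$ of size $k$, if $2\le l\le k-1$;
\item[(A3)] at most $\lambda N^{k-1-l}$ members of $\mathcal P$ of size $k-1$, if $1\le l\le k-2$.
\end{itemize}

For $l=k-1$, statement (A2) is immediate from the definition of $\mathcal P$. Let $l\le k-2$, and let $f$ run over the $(k-1)$-sets of slots containing $\sigma(P_0)$. Then $\sum_fd(f)\le k\,d(\sigma(P_0))$. By Claim~1, the number of bad placements containing $P_0$ is
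\[
O\big(\eps\,d(\sigma(P_0))N^{k-l}\big).
\]
For $l=1$ we have $d(\sigma(P_0))=O(\Delta)$, which gives (A1). For $l\ge2$ we have $d(\sigma(P_0))=O(\Delta^{1-\beta})$. The count is then $O(\Delta^{-\beta}\log\Delta)N^{k-l}$, which gives (A2).

Since $|f|=k-1\ge2$, we also have
\[
\sum_fd(f)^2\le\Delta_2(G^*)\cdot k\Delta_1(G^*)=O(\Delta^{2-\beta}).
\]
By the first estimate of Claim~1, the number of heavy placements containing $P_0$ is at most
\[
(\lambda N)^{-2}\cdot O\big(\eps^2\Delta^{2-\beta}N^{k+1-l}\big)=O\big(\Delta^{-\beta/2}\log^2\Delta\big)N^{k-1-l}\le\lambda N^{k-1-l}.
\]
This gives (A3) and proves Claim~2.

\medskip
\textbf{Claim 3.} There are placements $M_1$ and $M_2$ with $\sigma(M_1)=Y$ and $\nu(M_2)=V$ such that $M_1\cup M_2$ contains no bad placement.
\medskip

We define a bipartite multigraph $\Lambda$, with parts $A$ and $B$, as the vertex-disjoint union of two multigraphs.
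\begin{itemize}
\item In $\Lambda_1$, the part in $A$ is a copy of $Y$ and the part in $B$ is a copy of $V$. Each $s\in Y$ is joined to each $v\in V(s)$ by three parallel edges.
\item In $\Lambda_2$, the part in $A$ is a copy of $V$ and the part in $B$ is a copy of $Y\cup Z$. Each $s\in Y\cup Z$ is joined to each $v\in V(s)$ by two parallel edges.
\end{itemize}
An edge joining copies of $s$ and $v$ receives the \emph{label} $(s,v)$. Each label appears on at most five edges.

Let $D=2N+9$. A vertex of $B$ has degree $3|Y_i|$ or $2|V_i|$ for some $i$, which is at most $D$. A vertex of $A$ has degree $3|V_i|$ or $2(|Y_i|+|Z_i|)$ for some $i$, which is at least
\[
8N/3-12\ge5D/4\ge(1+D^{-\alpha})D.
\]
All edge multiplicities are at most $3\le D^{1-\gamma}$.

Let $\mathcal C$ be the family of sets of edges of $\Lambda$ whose labels are distinct and form a member of $\mathcal P$. A placement repeats no slot and no vertex, so the members of $\mathcal C$ are matchings of $\Lambda$. Their sizes are $k-1$ and $k$. Since $\sqrt\Delta\le D\le3\Delta^{11}$ and $11\gamma<\beta/4$, we have $\log\Delta\le2\log D$ and $5^k\lambda\le D^{-\gamma}$. By Claim~2 and the choice of $c$,
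\begin{align*}
\Delta_{k,1}(\mathcal C)&=O(cN^{k-1}\log\Delta)\le\alpha D^{k-1}\log D,\\
\Delta_{k,l}(\mathcal C)&\le5^k\lambda N^{k-l}\le D^{k-l-\gamma}&&\text{for }2\le l\le k-1,\\
\Delta_{k-1,l}(\mathcal C)&\le5^k\lambda N^{k-1-l}\le D^{k-1-l-\gamma}&&\text{for }1\le l\le k-2.
\end{align*}
These bounds imply conditions (i) and (ii) of Theorem~\ref{nibble}. Condition (iii) is the last bound when $k=3$, and it is trivial when $k\ge4$.

Thus $\Lambda$ has a matching $M$ that covers $A$ and contains no member of $\mathcal C$. For $i=1,2$, let $M_i$ be the set of labels on the edges of $M$ in $\Lambda_i$. Then $M_1$ and $M_2$ are placements with $\sigma(M_1)=Y$ and $\nu(M_2)=V$. If $M_1\cup M_2$ contained a bad placement, it would contain some $P\in\mathcal P$. Choosing one edge of $M$ for each label in $P$ would then give a member of $\mathcal C$ inside $M$. This proves Claim~3.

\medskip
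Regard $M_1$ and $M_2$ as matchings between $Y\cup Z$ and $V$. By Theorem~\ref{merge}, their union contains a matching $M_0$ that covers both $Y$ and $V$. Hence $M_0$ defines a bijection $\varphi:Y\cup Z'\to V$ for some $Z'\subseteq Z$, and $|Z'|=n-|Y|=m$. As $M_0$ contains no bad placement, $\varphi$ maps every edge of $G^*[Y\cup Z']$ to an edge of $H$. By Lemma~\ref{absorb}(b), $G^*[Y\cup Z']$ contains a copy of $G$, and therefore so does $H$.
\end{proof}

\end{document}
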